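\documentclass[a4paper, reqno]{amsart}
\usepackage{amssymb, amsmath, a4wide, mathrsfs, enumitem}
\usepackage[colorlinks, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Xbb}{\mathbb{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Bgen}{B^{\kappa;2}_{\Phi_b,\nu}}
\newcommand{\Bone}{B^{\alpha}_{\Phi_\beta,q}}
\newcommand{\Btwo}{B^{2\alpha;2}_{\Phi_{\beta/2},q/2}}
\newcommand{\Bthree}[1]{B^{3\alpha;2}_{\Phi_{\beta/3},#1}}
\newcommand{\CRP}{\mathscr{D}^{2\alpha;X}_{\Phi_{\beta/2},q/2}}

\begin{document}

\title[Equations driven by Besov-Orlicz paths: a short proof]{A short proof of existence and uniqueness for differential equations driven by Besov-Orlicz paths}
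\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short and self-contained proof is given of a theorem of \v{C}oupek, Hendrych, and Slav\'ik: a rough differential equation with a $C^3_b$ vector field and a driver of exponential Besov-Orlicz regularity
\[
B^\alpha_{\Phi_\beta,q},\qquad \alpha\in(1/3,1/2],\quad \beta\in(0,\infty),\quad q\in(0,\infty],
\]
has a unique solution of the same regularity. The equation is solved in the H\"older scale. The error in Davie's expansion is then small enough for the solution and its remainder to inherit the regularity of the two levels of the driver by pointwise comparison. No sewing lemma, composition estimate, or fixed-point argument in Besov-Orlicz spaces is required.
\end{abstract}

\maketitle

\section{Introduction}

A basic feature of rough path theory is that the solution to the rough differential equation (RDE)
\begin{equation}\label{eq:rde}
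\dd Y_t=f(Y_t)\dd\X_t,\qquad Y_0=y,
\end{equation}
is as regular as its driver $\X=(X,\Xbb)$. This is classical for H\"older and variation regularity (see \cite{FriHai20}), and it has also been proved in Sobolev spaces \cite{LiuProTei21}, Besov-type spaces \cite{FriPro18,FriSee22,ProTra16}, and weighted Besov spaces \cite{Gup26}.

For random drivers, a finer scale is of interest. Paths of the Wiener process lie in the exponential Besov-Orlicz space $B^{1/2}_{\Phi_2,\infty}$, see \cite{Cie93}, and so do paths of solutions to It\^o equations, see \cite{OndVer20}. Similar results hold for many non-Gaussian processes \cite{CouOnd24}. The pathwise theory in this scale is due to \v{C}oupek, Hendrych, and Slav\'ik. Their main result \cite[Theorem 5.2]{CouHenSla24} says that if $\X$ is a rough path of regularity $\Bone$ with $\alpha\in(1/3,1/2]$ and $f\in C^3_b$, then \eqref{eq:rde} has a unique solution among the controlled paths of that regularity.

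Their proof follows the approach of Friz and Seeger \cite{FriSee22}. Interpolation inequalities, composition estimates, a sewing lemma, and the stability of the rough integral are established in Besov-Orlicz spaces, and a contraction argument is run there. In the Besov scale, a second approach is known, in which estimates are transferred from the variation scale; see \cite{FriPro18,LiuProTei21} and, in particular, the work of Friz, Kern, and Zorin-Kranich \cite{FriKerZor24}. It rests on Besov bounds for the local variation of the driver and of the remainders.

The purpose of this note is to show that the Besov-Orlicz theorem needs neither of these constructions. Exponential integrability makes $\X$ a $\gamma$-H\"older rough path for every $\gamma<\alpha$, and so the H\"older solution has Davie's expansion
\begin{equation}\label{eq:intro}
Y_t-Y_s=f(Y_s)(X_t-X_s)+(Df\,f)(Y_s)\,\Xbb_{s,t}+O\big((t-s)^\theta\big)\quad\text{for some }\theta>1.
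\end{equation}
The coefficients here are bounded, and the regularity lost in the embedding affects only the error term. Since $\theta>1\geq2\alpha$, that term belongs to every Besov-Orlicz-type space of smoothness $2\alpha$. The regularity of $Y$ and of its remainder can therefore be read off from \eqref{eq:intro}.

The contribution of the note is this reduction. The two facts to which it reduces the theorem are known, but we prove them in full, so that only definitions are taken from \cite{CouHenSla24}. The definitions are recalled in Section~\ref{sec:prelim}. Section~\ref{sec:holder} contains the H\"older embedding, which is a special case of results in \cite{FriSee22}; that such an embedding can be used to solve the equation is also pointed out there. In Section~\ref{sec:davie}, expansion \eqref{eq:intro} is constructed. The scheme, the induction, and the telescoping argument in that section are Davie's \cite{Dav08}, and the idea of running the induction in the $C^1$-norm is Bailleul's \cite{Bai15}. The theorem is stated and proved, for the full range of parameters, in Section~\ref{sec:rde}; see Theorem~\ref{thm:main}. We do not address stability estimates in Besov-Orlicz metrics.

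\section{Preliminaries: Besov-Orlicz spaces and rough paths}\label{sec:prelim}

\subsection{Notation}

Fix $T\in(0,\infty)$, $\alpha\in(\frac13,\frac12]$, $\beta\in(0,\infty)$, $q\in(0,\infty]$, and $m,n\in\mathbb{N}$. Choose $p\in(1,\infty)$ so large that $\gamma:=\alpha-\frac1p>\frac13$, and choose $\theta\in(1,3\gamma)$. Then
\begin{equation}\label{eq:exponents}
\alpha<2\gamma<2\alpha\leq1<\theta<3\gamma.
\end{equation}
The constant implied by $\lesssim$ may depend on these parameters, on $f$, and on the paths under consideration. It never depends on time variables, grids, or partitions. The symbol $\V$ denotes a finite-dimensional normed space, and $C^k_b$ denotes the maps whose derivatives of orders $0,\dots,k$ are continuous and bounded.

Let $\triangle=\{(s,t)\mid 0\leq s\leq t\leq T\}$. For $Z:[0,T]\to\V$ and $A:\triangle\to\V$, put
\[
\delta Z_{s,t}=Z_t-Z_s,\qquad \delta A_{s,u,t}=A_{s,t}-A_{s,u}-A_{u,t}\qquad(s\leq u\leq t).
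\]
If $\pi=\{0=t_0<\dots<t_N=1\}$ is a partition with mesh $|\pi|$, put
\[
I^\pi A_{s,t}=\sum_{i=0}^{N-1}A_{s+t_i(t-s),\,s+t_{i+1}(t-s)}.
\]
The partition of $[0,1]$ into $2^k$ equal parts is denoted by $\pi_k$.

\subsection{Exponential Besov-Orlicz-type spaces}

For $b\in(0,\infty)$, let $\Phi_b:[0,\infty)\to[0,\infty)$ be a convex function such that $\Phi_b(0)=0$ and $\Phi_b(x)-\mathrm{e}^{x^b}$ is bounded. The functions used in \cite{CouHenSla24} have these properties. For an interval $J$, the Luxemburg norm is
\[
\|F\|_{L^{\Phi_b}(J)}=\inf\Big\{\lambda>0\;\Big|\;\int_J\Phi_b(|F_r|/\lambda)\dd r\leq1\Big\}.
\]
For $\kappa\in(0,\infty)$, $\nu\in(0,\infty]$, and a measurable map $A:\triangle\to\V$, set
\[
\omega_b(A,\tau)=\sup_{0\leq h\leq\tau}\|A_{\cdot,\cdot+h}\|_{L^{\Phi_b}([0,T-h])},\qquad
\|A\|_{\Bgen}=\big\|\tau^{-\kappa}\omega_b(A,\tau)\big\|_{L^\nu([0,T],\frac{\dd\tau}{\tau})}.
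\]
The space $\Bgen$ consists of the maps for which the last quantity is finite. Two maps are versions of each other if, for every $h$, they agree at $(r,r+h)$ for almost all $r$. A path $Z$ belongs to $\Bone$ if $Z\in L^{\Phi_\beta}([0,T])$ and $\delta Z\in B^{\alpha;2}_{\Phi_\beta,q}$.

The proof of the main theorem uses these spaces only through the following lemma.

\begin{lemma}\label{lem:basic}
Let $A\in\Bgen$.
\begin{enumerate}[label=\roman*)]
\item If $\tilde A$ is continuous and $|\tilde A_{s,t}|\lesssim|A_{s,t}|+(t-s)^{\kappa'}$ for some $\kappa'>\kappa$, then $\tilde A\in\Bgen$.
\item For $0<h\leq T/2$, we have $\|A_{\cdot,\cdot+h}\|_{L^p([0,T-h])}\lesssim\omega_b(A,h)\lesssim h^\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
For i), note that $\omega_b(\tilde A,\tau)\lesssim\omega_b(A,\tau)+\tau^{\kappa'}$ and that $\tau^{\kappa'-\kappa}\in L^\nu([0,T],\frac{\dd\tau}{\tau})$. The first inequality in ii) holds because $x^p\lesssim1+\Phi_b(x)$. For the second, restrict the $L^\nu$-quasinorm to $\tau\in[h,2h]$, where $\omega_b(A,\tau)\geq\omega_b(A,h)$.
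\end{proof}

\subsection{Rough paths and controlled rough paths}

An \emph{exponential Besov-Orlicz rough path} is a pair $\X=(X,\Xbb)$, where $X\in\Bone$ is $\R^n$-valued and $\Xbb\in\Btwo$ is $\R^{n\times n}$-valued, that satisfies Chen's relation
\[
\delta\Xbb_{s,u,t}=\delta X_{s,u}(\delta X_{u,t})^\top,\qquad s\leq u\leq t.
\]
We fix such a pair from now on. The space $\CRP$ of \emph{controlled rough paths} (a notion that goes back to \cite{Gub04}) consists of the pairs of paths $Y,Y'\in\Bone$, with values in $\R^m$ and $\R^{m\times n}$ respectively, whose remainder
\[
R^Y_{s,t}=\delta Y_{s,t}-Y'_s\,\delta X_{s,t}
\]
belongs to $\Btwo$.

\section{H\"older regularity of Besov-Orlicz rough paths}\label{sec:holder}

We begin with the classical embedding for paths, with a constant that does not depend on the interval.

\begin{lemma}\label{lem:morrey}
Let $J$ be a compact interval and let $Z:J\to\V$ be measurable. Assume that
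\[
\|\delta Z_{\cdot,\cdot+h}\|_{L^p(J\cap(J-h))}\leq Kh^\alpha\quad\text{for }0<h\leq|J|/2.
\]
Then $Z$ has a continuous version, and this version satisfies $|\delta Z_{s,t}|\leq\frac{16K}{1-2^{-\gamma}}(t-s)^\gamma$ for $s\leq t$ in $J$.
\end{lemma}

\begin{proof}
Splitting an increment in two extends the assumption to $h\leq|J|$, with $2K$ in place of $K$. For an interval $I\subseteq J$ of length $\ell$, H\"older's inequality gives
\[
\int_I\int_I|Z_u-Z_v|\dd u\dd v=2\int_0^\ell\|\delta Z_{\cdot,\cdot+h}\|_{L^1(I\cap(I-h))}\dd h\leq4K\ell^{2+\gamma}.
\]
Hence $Z$ is integrable, and its means over $I$ and over either half of $I$ differ by at most $8K\ell^\gamma$. If $s<t$ are Lebesgue points of $Z$, halve $[s,t]$ repeatedly towards $s$, do the same towards $t$, and sum the two geometric series. This proves the bound on a set of full measure, from which $Z$ extends by continuity.
\end{proof}

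By Lemmas~\ref{lem:basic}~ii) and~\ref{lem:morrey}, every path in $\Bone$ has a $\gamma$-H\"older version. The next lemma treats $\Xbb$ and $R^Y$ at the same time.

\begin{lemma}\label{lem:remainder}
Let $U\in\Bone$ take values in $\mathcal{L}(\R^n;\V)$, let $Z:[0,T]\to\V$ be measurable, and assume that $A_{s,t}=\delta Z_{s,t}-U_s\,\delta X_{s,t}$ belongs to $\Btwo$. Then $Z$ has a continuous version. For the continuous versions of $X$, $U$, and $Z$, we have $|A_{s,t}|\lesssim(t-s)^{2\gamma}$.
\end{lemma}

\begin{proof}
Take the $\gamma$-H\"older versions of $X$ and $U$, fix $s<t$, and put $W_r=Z_r-U_sX_r$ for $r\in[s,t]$. Then $\delta W_{r,r+h}=A_{r,r+h}+\delta U_{s,r}\,\delta X_{r,r+h}$. For $h\leq(t-s)/2$, Lemma~\ref{lem:basic}~ii) yields
\[
\|\delta W_{\cdot,\cdot+h}\|_{L^p([s,t-h])}\lesssim h^{2\alpha}+(t-s)^\gamma h^\alpha\lesssim(t-s)^\gamma h^\alpha.
\]
Lemma~\ref{lem:morrey} with $[s,t]=[0,T]$ provides a continuous version of $Z$. For this version, the same lemma on a general interval $[s,t]$ gives $|A_{s,t}|=|\delta W_{s,t}|\lesssim(t-s)^{2\gamma}$.
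\end{proof}

The lemma applies to $R^Y$ with $Z=Y$ and $U=Y'$. It also applies to $\Xbb$, because Chen's relation gives
\[
\Xbb_{s,t}=\delta Z_{s,t}-X_s(\delta X_{s,t})^\top\quad\text{for}\quad Z_t=\Xbb_{0,t}+X_0X_t^\top,
\]
and $Z$ is measurable by Fubini's theorem. Every map of this form satisfies Chen's relation, so the relation survives the passage to continuous versions. As in \cite{CouHenSla24}, we work with continuous versions from now on. Thus
\begin{equation}\label{eq:holder}
|\delta X_{s,t}|\lesssim(t-s)^\gamma,\qquad|\Xbb_{s,t}|\lesssim(t-s)^{2\gamma},\qquad|R^Y_{s,t}|\lesssim(t-s)^{2\gamma}
\end{equation}
holds on $\triangle$ for every $(Y,Y')\in\CRP$.

\section{Davie's expansion}\label{sec:davie}

Fix $f\in C^3_b(\R^m;\R^{m\times n})$. Define $g\in C^2_b(\R^m;\mathcal{L}(\R^{n\times n};\R^m))$ and the maps $P_{s,t}:\R^m\to\R^m$ by
\[
g(z)(vw^\top)=\big(Df(z)[f(z)v]\big)w,\qquad P_{s,t}(z)=f(z)\,\delta X_{s,t}+g(z)\,\Xbb_{s,t}.
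\]
For $F\in C^1_b(\R^m;\V)$, write $\|F\|=\sup|F|+\sup|DF|$, where $|DF|$ is the operator norm. The product and chain rules give
\begin{equation}\label{eq:algebra}
\|FG\|\lesssim\|F\|\,\|G\|,\qquad\|F\circ(\id+\Delta)\|\leq(1+\|\Delta\|)\|F\|
\end{equation}
for any fixed bilinear product and any $\Delta\in C^1_b(\R^m;\R^m)$. The following Taylor estimate serves for both existence and uniqueness.

\begin{lemma}\label{lem:taylor}
Let $s\leq u\leq t$ and $h=t-s$. If $\Delta\in C^1_b(\R^m;\R^m)$ satisfies $\|\Delta-f\,\delta X_{s,u}\|\leq Mh^{2\gamma}$, then
\[
\|\Delta\|\leq Ch^\gamma\quad\text{and}\quad\|P_{s,u}+P_{u,t}\circ(\id+\Delta)-P_{s,t}\|\leq Ch^{3\gamma},
\]
where $C$ depends only on $M$ and the fixed data.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:holder}. By Chen's relation,
\[
P_{s,t}-P_{s,u}=P_{u,t}+Df[f\,\delta X_{s,u}]\,\delta X_{u,t}.
\]
Taylor's formula for $f$ and $g$ therefore gives
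\begin{equation}\label{eq:taylor}
\begin{split}
&P_{s,u}+P_{u,t}\circ(\id+\Delta)-P_{s,t}\\
&\qquad=\Big(Df[\Delta-f\,\delta X_{s,u}]+\int_0^1(1-\lambda)\big(D^2f\circ(\id+\lambda\Delta)\big)[\Delta,\Delta]\dd\lambda\Big)\delta X_{u,t}\\
&\qquad\quad+\Big(\int_0^1\big(Dg\circ(\id+\lambda\Delta)\big)[\Delta]\dd\lambda\Big)\Xbb_{u,t}.
\end{split}
\end{equation}
The maps $Df$, $D^2f$, and $Dg$ belong to $C^1_b$. By \eqref{eq:algebra}, the two large brackets have norms $O(h^{2\gamma})$ and $O(h^\gamma)$, respectively, and \eqref{eq:holder} completes the proof.
\end{proof}

\begin{proposition}\label{prop:davie}
For every $y\in\R^m$, there is exactly one continuous path $Y:[0,T]\to\R^m$ such that $Y_0=y$ and
\begin{equation}\label{eq:davie}
|\delta Y_{s,t}-P_{s,t}(Y_s)|\lesssim(t-s)^\theta,\qquad(s,t)\in\triangle.
\end{equation}
\end{proposition}

\begin{proof}
Let $G_N=\{iT2^{-N}\mid 0\leq i\leq2^N\}$. For $s\leq t$ in $G_N$, let $\phi^N_{s,t}$ be the composition, in chronological order, of the maps $\id+P_{u,v}$ over the cells $[u,v]\subseteq[s,t]$ of $G_N$. Put
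\[
E^N_{s,t}=\phi^N_{s,t}-\id-P_{s,t},\qquad Y^N_t=\phi^N_{0,t}(y).
\]

\emph{Step 1: A local bound.} We claim that there is $\tau=T2^{-N_0}\leq1$ such that
\begin{equation}\label{eq:local}
\|E^N_{s,t}\|\leq(t-s)^\theta\quad\text{for all }N\geq N_0\text{ and }s,t\in G_N\text{ with }0\leq t-s\leq\tau.
\end{equation}
We use induction on the number of cells in $[s,t]$ and omit the index $N$. If there is at most one cell, then $E_{s,t}=0$. Otherwise, put $h=t-s$ and choose $u\in G_N$ with $u-s\leq\frac23h$ and $t-u\leq\frac23h$. With $\Delta=P_{s,u}+E_{s,u}$, the identity $\phi_{s,t}=\phi_{u,t}\circ\phi_{s,u}$ reads
\[
E_{s,t}=E_{s,u}+E_{u,t}\circ(\id+\Delta)+\big(P_{s,u}+P_{u,t}\circ(\id+\Delta)-P_{s,t}\big).
\]
The induction hypothesis gives $\|E_{s,u}\|\leq h^\theta\leq h^{2\gamma}$. Hence $\Delta-f\,\delta X_{s,u}=g\,\Xbb_{s,u}+E_{s,u}$ satisfies the assumption of Lemma~\ref{lem:taylor} with $M$ independent of $N$ and $\tau$. Consequently,
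\[
\|E_{s,t}\|\leq(u-s)^\theta+(1+Ch^\gamma)(t-u)^\theta+Ch^{3\gamma}\leq\big(\tfrac23\big)^{\theta-1}h^\theta+2Ch^{3\gamma}.
\]
This is at most $h^\theta$ once $\tau$ is so small that $2C\tau^{3\gamma-\theta}\leq1-(\frac23)^{\theta-1}$, which proves \eqref{eq:local}.

\emph{Step 2: Comparison with the scheme.} Let $N\geq N_0$. Cutting $[s,t]$ at the points of $G_{N_0}$ writes $\phi^N_{s,t}$ as a composition of at most $2^{N_0}$ maps to which \eqref{eq:local} applies. So all the maps $\phi^N_{s,t}$ have a common Lipschitz constant $L$, independent of $N$. Suppose that $Z:G_N\to\R^m$ satisfies $Z_0=y$ and $|\delta Z_{u,v}-P_{u,v}(Z_u)|\leq K(v-u)^\theta$ on every cell $[u,v]$. Telescoping over the cells in $[0,t]$, we obtain
\begin{equation}\label{eq:compare}
|Z_t-Y^N_t|\leq\sum_{[u,v]}\big|\phi^N_{v,t}(Z_v)-\phi^N_{v,t}\big(Z_u+P_{u,v}(Z_u)\big)\big|\leq LKT^\theta2^{-N(\theta-1)},\qquad t\in G_N.
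\end{equation}

\emph{Step 3: Conclusion.} Since $\delta Y^N_{s,t}-P_{s,t}(Y^N_s)=E^N_{s,t}(Y^N_s)$, bound \eqref{eq:local} allows us to take $Z=Y^{N'}$ and $K=1$ in \eqref{eq:compare} for every $N'\geq N$. Thus $Y^N$ converges at every point of $\bigcup_NG_N$. By \eqref{eq:local}, the limit $Y$ satisfies \eqref{eq:davie} at such points whenever $t-s\leq\tau$. In particular, $Y$ is uniformly continuous and extends to $[0,T]$. Then \eqref{eq:davie} holds for $t-s<\tau$ by continuity, and for $t-s\geq\tau$ because its left-hand side is bounded. Finally, \eqref{eq:compare} applies to any continuous path that starts at $y$ and satisfies \eqref{eq:davie}. Such a path equals $\lim_NY^N$ on a dense set, so it is unique.
\end{proof}

\section{Equations driven by Besov-Orlicz rough paths}\label{sec:rde}

\subsection{Existence and uniqueness}

If $(Y,Y')\in\CRP$ and $Y'=f(Y)$, the local approximation of the rough integral $\int f(Y)\dd\X$ is
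\[
\varXi_{s,t}=f(Y_s)\,\delta X_{s,t}+Df(Y_s)Y'_s\,\Xbb_{s,t}=P_{s,t}(Y_s),
\]
and the integral is the limit of the sums $I^\pi\varXi$.

\begin{definition}\label{def:solution}
A pair $(Y,Y')\in\CRP$ is a \emph{solution} to RDE \eqref{eq:rde} if $Y_0=y$, $Y'=f(Y)$, and $I^\pi\varXi_{s,t}\to\delta Y_{s,t}$ as $|\pi|\to0$ for all $(s,t)\in\triangle$.
\end{definition}

Two comments relate this to \cite{CouHenSla24}. First, the condition $Y'=f(Y)$ is not displayed in the definition given there, but it is built into the fixed-point map used in the proof. It is needed for uniqueness: if $\X=0$, then the constant path $y$ satisfies the integral equation with any $Y'$. Second, the limit of the sums is taken there in a Besov-Orlicz quasinorm. Proposition~\ref{prop:same} below shows that this gives the same notion of a solution.

\begin{theorem}[{\cite[Theorem 5.2]{CouHenSla24}}]\label{thm:main}
Let $\alpha\in(\frac13,\frac12]$, $\beta\in(0,\infty)$, and $q\in(0,\infty]$. Let $\X$ be an exponential Besov-Orlicz rough path on $[0,T]$ with these parameters and let $f\in C^3_b(\R^m;\R^{m\times n})$. Then, for every $y\in\R^m$, RDE \eqref{eq:rde} has exactly one solution $(Y,Y')\in\CRP$.
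\end{theorem}

For uniqueness, we need one more consequence of Lemma~\ref{lem:taylor}.

\begin{lemma}\label{lem:dyadic}
If $(Y,f(Y))\in\CRP$, then $|I^{\pi_k}\varXi_{s,t}-\varXi_{s,t}|\lesssim(t-s)^{3\gamma}$ uniformly in $k$.
\end{lemma}

\begin{proof}
For $s\leq u\leq t$, put $\Delta(z)=f(z)\,\delta X_{s,u}+R^Y_{s,u}$. By \eqref{eq:holder}, this map satisfies the assumption of Lemma~\ref{lem:taylor}. Since $Y_s+\Delta(Y_s)=Y_u$, the left-hand side of \eqref{eq:taylor} takes the value $-\delta\varXi_{s,u,t}$ at $Y_s$. Hence $|\delta\varXi_{s,u,t}|\lesssim(t-s)^{3\gamma}$. The difference $I^{\pi_j}\varXi_{s,t}-I^{\pi_{j+1}}\varXi_{s,t}$ is a sum of $2^j$ values of $\delta\varXi$ on intervals of length $2^{-j}(t-s)$. It is thus $O(2^{j(1-3\gamma)}(t-s)^{3\gamma})$, and we sum over $j<k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y$ be the path from Proposition~\ref{prop:davie} and put $Y'=f(Y)$. Since $f$, $Df$, and $g$ are bounded, \eqref{eq:davie} and \eqref{eq:holder} give
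\begin{equation}\label{eq:key}
|R^Y_{s,t}|\lesssim|\Xbb_{s,t}|+(t-s)^\theta,\qquad
|\delta Y'_{s,t}|\lesssim|\delta Y_{s,t}|\lesssim|\delta X_{s,t}|+(t-s)^{2\gamma}.
\end{equation}
By \eqref{eq:exponents}, we have $\theta>2\alpha$ and $2\gamma>\alpha$. Lemma~\ref{lem:basic}~i) therefore shows that $R^Y\in\Btwo$ and that the bounded paths $Y$ and $Y'$ lie in $\Bone$. That is, $(Y,Y')\in\CRP$. Summing \eqref{eq:davie} over a partition gives $|\delta Y_{s,t}-I^\pi\varXi_{s,t}|\lesssim|\pi|^{\theta-1}$, so $(Y,Y')$ is a solution.

Conversely, let $(Y,Y')$ be any solution. Letting $k\to\infty$ in Lemma~\ref{lem:dyadic} shows that $Y$ satisfies \eqref{eq:davie}. Hence $Y$ is the path from Proposition~\ref{prop:davie}, and $Y'=f(Y)$ is determined as well.
\end{proof}

\subsection{Comparison of the two notions of a solution}

In \cite[Section 4.5]{CouHenSla24}, the rough integral is the continuous path that starts at $0$ and whose increments are the limit of $I^\pi\varXi$ in $\Bthree{\bar q}$, where $\bar q\geq\frac q3$ and $\bar q>\frac1{3\alpha}$. We close by checking, without using the sewing lemma of that paper, that the solutions in this sense are those of Definition~\ref{def:solution}.

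\begin{proposition}\label{prop:same}
Let $(Y,f(Y))\in\CRP$ with $Y_0=y$, and let $\bar q$ be as above. Then $(Y,f(Y))$ is a solution in the sense of Definition~\ref{def:solution} if and only if
\begin{equation}\label{eq:BOlimit}
\|\delta Y-I^\pi\varXi\|_{\Bthree{\bar q}}\to0\quad\text{as }|\pi|\to0.
\end{equation}
In that case, $\delta Y-\varXi\in\Bthree{q/3}$.
\end{proposition}

\begin{proof}
Write $\omega=\omega_{\beta/3}$. If \eqref{eq:BOlimit} holds, then $\omega(\delta Y-I^{\pi_k}\varXi,h)\to0$ for every $h<T$, by monotonicity of $\omega$ in $h$. So $I^{\pi_k}\varXi_{\cdot,\cdot+h}\to\delta Y_{\cdot,\cdot+h}$ in $L^p([0,T-h])$. Lemma~\ref{lem:dyadic} and continuity give \eqref{eq:davie}, and hence $(Y,f(Y))$ is the solution constructed above.

Conversely, let $(Y,f(Y))$ be the solution, and put
\[
Q=\delta Y-\varXi,\qquad\varrho_{s,t}=|\delta X_{s,t}|^3+|\Xbb_{s,t}|^{3/2}+(t-s)^{3\theta/2}.
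\]
For $j=1,2$, the function $\Phi_{\beta/3}(x^{3/j})-\Phi_{\beta/j}(x)$ is bounded, so convexity gives $\||F|^{3/j}\|_{L^{\Phi_{\beta/3}}}\lesssim\|F\|_{L^{\Phi_{\beta/j}}}^{3/j}$ on subintervals of $[0,T]$. It follows that $\varrho\in\Bthree{q/3}$. By \eqref{eq:key} and the boundedness of $\varrho$, we have $|R^Y|\lesssim\varrho^{2/3}$ and $|\delta Y|\lesssim\varrho^{1/3}$. Evaluating \eqref{eq:taylor} as in Lemma~\ref{lem:dyadic}, we get
\[
|\delta\varXi_{s,u,t}|\lesssim\big(|R^Y_{s,u}|+|\delta Y_{s,u}|^2\big)|\delta X_{u,t}|+|\delta Y_{s,u}|\,|\Xbb_{u,t}|\lesssim\varrho_{s,u}+\varrho_{u,t}.
\]
Dyadic telescoping now yields $|Q|\lesssim\sum_{k\geq1}I^{\pi_k}\varrho$.

For a continuous map $A$, a partition $\pi$ with cell lengths $\ell_i$, and $\nu\in(0,\infty]$, the triangle inequality and a change of variables give
\begin{equation}\label{eq:scaling}
\omega(I^\pi A,\tau)\leq\sum_i\omega(A,\ell_i\tau),\qquad
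\big\|\tau^{-3\alpha}\omega(A,\ell_i\tau)\big\|_{L^\nu([0,T],\frac{\dd\tau}{\tau})}\leq\ell_i^{3\alpha}\|A\|_{\Bthree{\nu}}.
\end{equation}
Recall also that $\|\cdot\|_{L^\nu}^{1\wedge\nu}$ is countably subadditive. Since $\omega(Q,\tau)\lesssim\sum_k2^k\omega(\varrho,2^{-k}\tau)$ and $2^{k(1-3\alpha)}$ decays geometrically, we obtain $Q\in\Bthree{q/3}$. As $Q$ is bounded, Lemma~\ref{lem:basic}~ii) shows that $\tau^{-3\alpha}\omega(Q,\tau)$ is bounded on $(0,T]$, and therefore $Q\in\Bthree{\bar q}$. Finally, $\delta Y-I^\pi\varXi=I^\pi Q$. With $\sigma=1\wedge\bar q$, we have $3\alpha\sigma>1$, and \eqref{eq:scaling} gives
\[
\|I^\pi Q\|_{\Bthree{\bar q}}^\sigma\lesssim\sum_i\ell_i^{3\alpha\sigma}\leq|\pi|^{3\alpha\sigma-1}.
\]
This proves \eqref{eq:BOlimit}.
\end{proof}

\end{document}
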